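\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}

\begin{document}

\title{Correlations of conserved charges of all orders near the QCD critical end point with strangeness neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations of baryon number, electric charge and strangeness of arbitrary order are derived near the critical end point (CEP) of QCD, for strangeness neutral matter with a fixed ratio of charge to baryon number. The input is three-dimensional Ising scaling of the pressure, and no low energy model or expansion around $\mu_B=0$ is used. The constraints fix the Ising densities in place of the Ising fields. We show that, on a generic freeze-out curve at a small distance $d$ from the CEP, every correlation of order $n$ that couples to the critical mode changes sign at least $\lfloor n/2\rfloor-1$ times. It has at least as many extrema, of height $|d|^{1-(n-1)\delta}$. At fourth order the exponent is $-13.4$, compared with $-4.4$ in the usual Ising mapping, and a divergent dip occurs on whichever side the curve passes the CEP. We also rank all correlations by their critical amplitude. This gives the exact condition under which $-\chi^{BS}_{31}/\chi^S_2$ and $\chi^{BS}_{22}/\chi^S_2$ are the two most non-monotonic ratios of two charges. The region governed by the new exponents is narrow, and its size is obtained in a solvable case.
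\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether the crossover of QCD at small baryon chemical potential \cite{Aoki} turns into a first-order transition at a critical end point (CEP) is a central question about the QCD phase structure. Recent predictions take into account that the matter in heavy ion collisions carries no net strangeness. Functional QCD then gives $(T,\mu_B)=(92,696)$ MeV for the CEP \cite{Fu26}. An extrapolation of lattice data, which also imposes $n_Q/n_B=0.4$, gives $(115\pm7,646\pm72)$ MeV \cite{Gyure}.

Experiments look for a non-monotonic dependence of cumulants on the collision energy, and off-diagonal cumulants have been measured at second order \cite{STAR}. Wen and Fu \cite{WF} computed the correlations of two conserved charges up to fourth order, with both constraints, in a low energy effective theory within the functional renormalization group. They found that $-\chi^{BS}_{31}/\chi^S_2$ and $\chi^{BS}_{22}/\chi^S_2$ are the most non-monotonic ratios, and proposed them for the CEP search. Other models have been studied since \cite{Singh,PNJL}. Four-dimensional equations of state with a critical surface are now available as well, with mean-field \cite{Gyure} or Ising exponents \cite{Monnai}. All of these results are numerical and depend on a model or a truncation.

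Model independent statements come from universality \cite{Steph09,Steph11}. One usually takes the Ising temperature and magnetic field to be smooth functions of $T$ and $\mu_B$ \cite{Parotto}, also at strangeness neutrality \cite{Karthein}. In this mapping the negative dip of the kurtosis can be absent from the freeze-out curve \cite{Mroczek}. However, a constraint on densities is not a smooth restriction of the fields. This is the mechanism of Fisher renormalization \cite{Fisher} and of critical phenomena in mixtures \cite{GW,Anisimov}, and we make use of it here. In strongly interacting matter it is known to open the first-order line into a two-phase region \cite{Greiner,Hempel,Gyure,Monnai}, and fluctuations near such a region have been computed in a van der Waals model \cite{Pob}. To our knowledge, its consequences for the scaling of correlations along a freeze-out curve have not been derived.

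In this work we solve the constraints in the Ising scaling region and obtain the correlations of all orders and all charges. Our main result is Eq.~(\ref{eq:main}). It turns the non-monotonic behavior of Ref.~\cite{WF} into a consequence of universality close to the CEP, with a lower bound on the number of extrema and with their exact scaling. The exponents of the usual mapping are multiplied by $1/\beta\simeq3.06$, and the fourth-order dip is present on both sides of the CEP. We also determine which correlation is the most sensitive at each order.

Section~\ref{sec:scaling} states the scaling assumptions and derives the properties of the Ising functions that we need. The constraints are solved in Sec.~\ref{sec:thermo}. Section~\ref{sec:corr} treats the correlations along freeze-out curves, their ranking, and the size of the asymptotic region. We summarize and discuss the limitations in Sec.~\ref{sec:sum}.

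\section{Scaling theory of the critical end point}
\label{sec:scaling}

Let $u=(T,\mu_B,\mu_Q,\mu_S)$, and let $u_c$ be a critical point that satisfies the constraints. We use its temperature as the unit of energy. The correlations of order $n=i+j+k$ are
\begin{align}
\chi^{BQS}_{ijk}=T^{n-4}\,\frac{\partial^n p}{\partial\mu_B^i\,\partial\mu_Q^j\,\partial\mu_S^k}\,.
\label{eq:chi}
\end{align}
As in Ref.~\cite{WF}, the derivatives are taken first and the constraints are imposed afterwards.

We assume the standard scaling form of the pressure near $u_c$ \cite{Rehr,Wegner,PV},
\begin{align}
p=p_0(u)+G(t,h)+p_{\rm cor}(t,h;u)\,.
\label{eq:p}
\end{align}
The background $p_0$ and the scaling fields $t(u)$, $h(u)$ are smooth, and otherwise arbitrary. The critical points form the surface $t=h=0$, and the first-order transition lies on the cut $h=0$, $t<0$. The Ising function $G$ is even in $h$ and obeys
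\begin{align}
G(\ell t,\ell^{\Delta}h)=\ell^{2-\alpha}G(t,h)\,,\qquad \ell>0\,.
\label{eq:hom}
\end{align}
Here $\Delta=\beta\delta=\beta+\gamma$ and $2-\alpha=\beta+\Delta$, with $\alpha=0.110$, $\beta=0.3264$, $\gamma=1.237$ and $\delta=4.790$ \cite{Kos}.

Both $G$ and $p_{\rm cor}$ are continuous. Except at $t=h=0$, they are smooth off the cut and up to each of its two banks. With $R=|t|+|h|^{1/\Delta}$, the corrections to scaling satisfy
\begin{align}
\partial_t^a\partial_h^b\partial_u^c\,p_{\rm cor}=O\big(R^{2-\alpha-a-b\Delta+\epsilon}\big)
\label{eq:cor}
\end{align}
for some $\epsilon>0$, where $\partial_u$ acts on the explicit argument. Without loss of generality $\epsilon\le\alpha$. As usual in QCD applications, mixing of the pressure into $t$ and $h$ is not included.

We write $M=\partial_hG$, $E=\partial_tG$ and $G_n=\partial_h^nG$, and use three standard properties of the Ising class \cite{PV}. First, the Hessian of $G$ is positive definite, including on the banks. Second, there is a spontaneous magnetization, normalized to $M(t,0^\pm)=\pm|t|^\beta$ for $t<0$. Third, $G_4(1,0)<0$.

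For $M>0$ the equation of state has the Widom form $h=M^\delta F(z)$, with $z=t/|M|^{1/\beta}\ge-1$. For either sign of $M$ one then has
\begin{align}
G_n=({\rm sgn}\,M)^n\,|M|^{1-(n-1)\delta}f_n(z)\,.
\label{eq:fn}
\end{align}
The relation $G_{n+1}=G_2\,(\partial G_n/\partial M)_t$ determines these universal functions from $F$,
\begin{align}
f_2&=\big(\delta F-zF'/\beta\big)^{-1}>0\,,\nonumber\\
f_{n+1}&=f_2\Big\{\big[1-(n-1)\delta\big]f_n-zf_n'/\beta\Big\}\,.
\end{align}

The functions $f_n$ must oscillate, whatever the precise form of $F$. By Eq.~(\ref{eq:hom}), $G_n(1,h)=O(|h|^{1+1/\delta-n})$ vanishes for $h\to\pm\infty$ when $n\ge2$. Suppose that $G_n(1,h)$ takes alternating signs at $n-1$ points, which is true for $n=2$. These points divide the real axis into $n$ intervals. The mean value theorem gives a point in each interval such that the signs of $G_{n+1}$ alternate. By induction, $G_n(1,h)$ changes sign at least $n-2$ times.

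If $N_+$ of the sign changes lie at $h>0$, the parity of $G_n$ gives $2N_++1\ge n-2$. At $t=1$ the half-line $h>0$ corresponds to $0<z<\infty$. Hence $f_n$ has at least
\begin{align}
N_n=\lfloor n/2\rfloor-1
\label{eq:Nn}
\end{align}
sign changes at $z>0$. Setting $t=1$ and $M=z^{-\beta}$ in Eq.~(\ref{eq:fn}) also shows that $f_n$ and $f_n/f_2$ tend to zero for $z\to\infty$ when $n\ge3$. At fourth order,
\begin{align}
f_4(0)=\frac{(\delta-1)(2\delta-1)}{\delta^3F(0)^3}>0\,,\quad f_4(z)<0\ \ \text{for large } z\,.
\label{eq:f4}
\end{align}
The first relation follows from $M\propto h^{1/\delta}$ at $t=0$, and the second from $G_4(1,0)<0$.

It will be convenient to label the Ising states by $M$ and a second variable $X$ of scaling dimension $\theta$. We need two choices, one for each of the two setups of Sec.~\ref{sec:thermo},
\begin{align}
\text{I:}\ \ X=E,\ \theta=1-\alpha\,;\qquad \text{II:}\ \ X=t,\ \theta=1\,.
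\end{align}
In a homogeneous state with $M\ne0$, scaling gives $X=|M|^{\theta/\beta}Z(z)$. The function $Z$ increases strictly from a negative value $Z(-1)=-c_0$ to $+\infty$. In case II this is trivial, since $Z=z$. In case I, $(\partial E/\partial t)_M$ equals the Hessian determinant divided by $G_2$, so that $Z'>0$. Moreover $G(t,0)=A_\pm|t|^{2-\alpha}$ with $A_\pm>0$, so $E(t,0)$ has the sign of $t$, which gives the two limits.

In a two-phase state we let $M$ denote the volume average, $|M|<|t|^\beta$. The pair $(X,M)$ then labels all states uniquely, and the two-phase states are those with
\begin{align}
X<-c_0|M|^{\theta/\beta}\,.
\label{eq:twophase}
\end{align}
The states with $R=1$ form a compact set on which $(X,M)\neq(0,0)$. Scaling therefore implies
\begin{align}
R\asymp|X|^{1/\theta}+|M|^{1/\beta}\,,
\label{eq:RXM}
\end{align}
where $\asymp$ means that the ratio of the two sides stays between positive constants.

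\section{Thermodynamics with constrained densities}
\label{sec:thermo}

Setup I is that of Ref.~\cite{WF}, namely $n_S=0$ and $n_Q=rn_B$ with $r\simeq0.4$. Setup II is $n_S=0$ and $\mu_Q=0$, to which setup I reduces for $r=1/2$ by isospin symmetry. In a two-phase state the constraints apply to the volume averages. We write $w=(T,\mu_B)$ and introduce the couplings to the critical mode,
\begin{align}
g_Y=\frac{\partial h}{\partial\mu_Y}\bigg|_{u_c}\,,\qquad Y=B,Q,S\,.
\end{align}

We take the CEP to be generic in the following sense. In setup I, let $v=(T,\mu_B+r\mu_Q)$. We require the matrix $\partial(t,h)/\partial(\mu_S,\mu_Q)$ to be invertible both at fixed $v$ and at fixed $w$. We also require $n_S$ and $n_Q-rn_B$ to have independent gradients along the critical surface. In setup II we require that $g_S\ne0$, that $t$ and $h$ have independent gradients at $\mu_Q=0$, and that $n_S$ has a nonzero derivative along the critical line. Each condition only excludes the accidental vanishing of a determinant.

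We shall show that for every $w$ near $w_c$ there is exactly one constrained state near $u_c$. Its chemical potentials are continuous in $w$, and it satisfies
\begin{align}
X=e(w)+O(R^{\theta+\epsilon})\,,\quad M=m(w)+O(R^{\beta+\epsilon})\,.
\label{eq:sol}
\end{align}
Here $e$ and $m$ are smooth coordinates of the $(T,\mu_B)$ plane that vanish at the CEP.

We begin with setup I. At fixed $v$,
\begin{align}
\frac{\partial p}{\partial\mu_S}=n_S\,,\qquad \frac{\partial p}{\partial\mu_Q}=n_Q-rn_B\,.
\end{align}
By genericity we may use $\phi=(t,h)$ and $v$ as coordinates. The constraints then read
\begin{align}
\partial_tp=\partial_hp=0\qquad\text{at fixed } v\,.
\label{eq:stat}
\end{align}
We define $e=-\partial_tp_0$ and $m=-\partial_hp_0$, both evaluated at $\phi=0$. On the critical surface only $p_0$ contributes to the densities. Thus $(e,m)$ is an invertible linear transform of $(n_S,n_Q-rn_B)$ there. It follows that $e$ and $m$ vanish at the CEP and are coordinates on the critical surface. This surface is a graph over $w$, so we may regard them as functions of $w$.

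Scaling and positivity bound the Hessian of $G$ from below by a positive multiple of ${\rm diag}(R^{-\alpha},R^{-\gamma})$. Relative to this matrix, the Hessians of $p_{\rm cor}$ and $p_0$ are $O(R^\epsilon)$ and $O(R^\alpha)$. Across the cut, $\partial_hp$ jumps upwards by $2|t|^\beta[1+O(R^\epsilon)]$. Consequently, on a small box $|t|\le R_0$, $|h|\le R_0^\Delta$, the pressure is strongly convex in $\phi$, with a modulus $\kappa\propto R_0^{-\alpha}$. It has a unique minimum $\phi(v)$ on the box, and $\phi(v_c)=0$.

The mixed derivatives $\partial_v\partial_\phi p$ are bounded by a constant $C$. Adding the strong convexity inequalities at two minima gives
\begin{align}
\kappa\,|\phi(v)-\phi(v')|^2\le C\,|v-v'|\,|\phi(v)-\phi(v')|\,.
\end{align}
So $\phi(v)$ is Lipschitz with constant $C/\kappa$, and lies inside the box for $v$ near $v_c$. Off the cut, being the minimum is equivalent to Eq.~(\ref{eq:stat}). On the cut it is equivalent to the vanishing of a weighted average of the gradients on the two banks, which is the constraint for a two-phase state.

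To return from $v$ to $w$, let $w=W(v)$ be their relation on the critical surface, which is a local diffeomorphism. On the constrained surface, $w-W(v)=O(R)$. This difference is Lipschitz in $v$ with a constant $O(1/\kappa+R_0)$, which is small for small $R_0$. Hence $v\mapsto w$ is a local homeomorphism, and $v=W^{-1}(w)+O(R)$. Inserting Eq.~(\ref{eq:p}) into Eq.~(\ref{eq:stat}) and using Eq.~(\ref{eq:cor}), we find
\begin{align}
E&=e(w)+O(R)+O(R^{1-\alpha+\epsilon})\,,\nonumber\\
M&=m(w)+O(R)+O(R^{\beta+\epsilon})\,.
\end{align}
This is Eq.~(\ref{eq:sol}), because $\epsilon\le\alpha$.

In setup II we use $h$ and $w$ as coordinates, which is possible since $g_S\ne0$. Neutrality is the condition $\partial_hp=0$ at fixed $w$. We now define $e=t$ and $m=-\partial_hp_0$, both evaluated at $h=0$. The critical line is $e=0$, and on it $n_S=-m\,\partial h/\partial\mu_S$. By genericity, $e$ and $m$ are again coordinates that vanish at the CEP.

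At fixed $w$ one has $\partial_h^2p=G_2[1+O(R^\epsilon)]>0$, since the dependence of $t$ on $h$ only gives relative corrections $O(R^{\Delta-1})$. Together with the upward jump at the cut, this makes $p$ strictly convex in $h$. Its minimum is unique and therefore continuous in $w$, and it lies at $h=0$ for $w=w_c$. At the minimum,
\begin{align}
t&=e(w)+O(R^\Delta)\,,\nonumber\\
M&=m(w)+O(R^{1-\alpha})+O(R^{\beta+\epsilon})\,,
\end{align}
where the term $O(R^{1-\alpha})$ contains $E\,\partial t/\partial h$. This is again Eq.~(\ref{eq:sol}).

Combining Eqs.~(\ref{eq:RXM}) and (\ref{eq:sol}) gives, in both setups,
\begin{align}
R\asymp|e|^{1/\theta}+|m|^{1/\beta}\,,\qquad |u-u_c|=O(R^\beta)\,.
\label{eq:Rem}
\end{align}
In summary, the constrained $(T,\mu_B)$ plane is locally the plane of $(X,M)$, and not that of $(t,h)$. By Eq.~(\ref{eq:twophase}), the two-phase region is bounded by $e\simeq-c_0|m|^{\theta/\beta}$. Its boundary passes through the CEP with tangent $e=0$, and it is very flat there, since
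\begin{align}
\theta/\beta=2.73\ \ \text{(I)}\,,\qquad \theta/\beta=3.06\ \ \text{(II)}\,.
\end{align}
We will use the fact that both values exceed 2.

\section{Correlations of conserved charges at all orders}
\label{sec:corr}

Let us insert Eq.~(\ref{eq:p}) into Eq.~(\ref{eq:chi}), for a homogeneous constrained state and $n\ge2$. The most singular term is the one in which all $n$ derivatives act on $G$ through $h$. Replacing a derivative $\partial_h$ by $\partial_t$ costs a factor $R^{\Delta-1}$. Terms with higher derivatives of the scaling fields contain fewer derivatives of $G$ and cost at least $R^\Delta$. The terms from $p_{\rm cor}$ and $p_0$ are suppressed by $R^\epsilon$ and at least $R^\gamma$. Evaluating the smooth prefactors at $u_c$ gives a relative error $O(R^\beta)$, by Eq.~(\ref{eq:Rem}). Therefore
\begin{align}
\chi^{BQS}_{ijk}=g\,G_n(t,h)+O\big(R^{2-\alpha-n\Delta+\epsilon}\big)\,,
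\label{eq:fact}
\end{align}
with $g=g_B^i\,g_Q^j\,g_S^k$, which we take to be nonzero. Such a factorization is familiar from the exchange of the $\sigma$ mode \cite{Athanasiou,Borsanyi}. The constraints enter through the path that the freeze-out curve traces in the $(t,h)$ plane.

We consider the freeze-out curves
\begin{align}
w_d(\tau)=w_0(\tau)+d\,b\,.
\end{align}
Here $\tau$ parametrizes the collision energy $\sqrt{s_{NN}}$, and $w_0$ is a smooth regular curve with $w_0(0)=w_c$. The unit vector $b$ is not tangent to it at the CEP, so $|d|$ measures the distance from the CEP. We call the family \emph{transversal} if $\dot e\ne0$ along $w_0$ at $\tau=0$, which is the generic case. We call it \emph{grazing} if $\dot e=0$ and $\ddot e>0$. The grazing case is included because it allows the curve to avoid the two-phase region.

A transversal curve crosses the line $e=0$ once near the CEP, by the implicit function theorem. At the crossing,
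\begin{align}
m=m_d=c\,d+O(d^2)\,,\qquad c\ne0\,,
\label{eq:md}
\end{align}
since $(e,m)$ are coordinates and $b$ is not tangent to the curve. Near the crossing we use $e$ as the parameter and set
\begin{align}
e=\zeta\,|m_d|^{\theta/\beta}\,,
\end{align}
with $\zeta$ in a fixed compact subset of $(-c_0,\infty)$. The slope $dm/de$ is bounded and $\theta/\beta>1$, so $m=m_d[1+o(1)]$ in this window as $d\to0$. Equations~(\ref{eq:Rem}) and (\ref{eq:sol}) then give $R\asymp|m_d|^{1/\beta}$ and
\begin{align}
M=m_d\,[1+o(1)]\,,\qquad X/|M|^{\theta/\beta}=\zeta+o(1)\,.
\end{align}
The state is homogeneous by Eq.~(\ref{eq:twophase}), and its Widom variable tends to $z=Z^{-1}(\zeta)$. In other words, the collision energy scans the Ising temperature at fixed magnetization. From Eqs.~(\ref{eq:fn}) and (\ref{eq:fact}) we obtain our main result,
\begin{align}
\chi^{BQS}_{ijk}&=g\,({\rm sgn}\,m_d)^n\,|m_d|^{1-(n-1)\delta}\big[f_n(z)+o(1)\big]\,,\nonumber\\[1ex]
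\frac{\chi^{BQS}_{ijk}}{\chi^Y_2}&=\frac{g}{g_Y^2}\,({\rm sgn}\,m_d)^n\,|m_d|^{-(n-2)\delta}\bigg[\frac{f_n(z)}{f_2(z)}+o(1)\bigg]\,.
\label{eq:main}
\end{align}
It holds uniformly in the window, for both signs of $d$, in both setups, and for any charge $Y$ with $g_Y\ne0$.

The non-monotonic behavior follows for every $n\ge4$. By Eq.~(\ref{eq:Nn}) there are points $0<z_0<\dots<z_N$, with $N=N_n$, at which $f_n$ has alternating signs. Since $f_n$ decays at infinity, there is a further point $z_{N+1}>z_N$ with $|f_n(z_{N+1})|<|f_n(z_N)|$. Each of the values at $z_1,\dots,z_N$ thus lies above both neighboring values or below both.

These finitely many strict inequalities survive the $o(1)$ terms for small $|d|$. The correlation is continuous along the curve, so it has an extremum in each interval $(z_{l-1},z_{l+1})$, with the sign it has at $z_l$. The $N$ extrema are distinct, because adjacent ones differ in sign and the others lie in disjoint intervals. Their heights are bounded above and below by multiples of the prefactor in Eq.~(\ref{eq:main}). The same argument applies to $f_n/f_2$. We have thus shown the following.

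\emph{On a transversal freeze-out curve with sufficiently small $d\ne0$, every correlation of order $n\ge4$ with $g\neq0$ has at least $\lfloor n/2\rfloor-1$ sign changes, and at least as many extrema, in the homogeneous phase. The same holds for its ratio to $\chi^Y_2$. The heights of these extrema scale as $|d|^{1-(n-1)\delta}$ and $|d|^{-(n-2)\delta}$, respectively. They lie within an interval of collision energies of order $|d|^{\theta/\beta}$.}

At fourth order, Eq.~(\ref{eq:f4}) also fixes the signs. Coming from the homogeneous side, $\chi^{BQS}_{ijk}/g$ passes through a negative minimum and becomes positive before the two-phase region is reached.

We now turn to grazing curves. There $m$ can serve as the parameter, and
\begin{align}
e=c_1d+c_2m^2+O\big(d^2+|d|\,|m|+|m|^3\big)\,,
\end{align}
with $c_1\ne0$ and $c_2>0$. If $c_1d<0$, the curve crosses $e=0$ at $m_d\simeq\pm|c_1d/c_2|^{1/2}$, with slope $dm/de=O(1/|m_d|)$. Over the window, $m$ changes by $O(|m_d|^{\theta/\beta-1})$, which is $o(|m_d|)$ because $\theta/\beta>2$. Equation~(\ref{eq:main}) and the count of extrema therefore remain valid, now with $|m_d|\propto|d|^{1/2}$.

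If $c_1d>0$, then $m^2=O(e)$ near the CEP, and $\theta/\beta>2$ implies $|m|^{1/\beta}\ll e^{1/\theta}$. Equation~(\ref{eq:sol}) gives $X=e[1+o(1)]$ and $M=o(R^\beta)$. The curve stays in the homogeneous phase, with $t>0$ and $h/t^\Delta\to0$. With $c_+=X(1,0)>0$ we find
\begin{align}
\chi^{BQS}_{ijk}=g\,\Big(\frac{e}{c_+}\Big)^{(2-\alpha-n\Delta)/\theta}\big[G_n(1,0)+o(1)\big]\,,
\label{eq:graze}
\end{align}
where $e\simeq c_1d+c_2m^2$. For $n=4$, $\chi^{BQS}_{ijk}/g$ has a negative minimum at $m=o(|d|^{1/2})$. Its depth scales as $|d|^{-4.90}$ in setup I and as $|d|^{-4.36}$ in setup II. \emph{A divergent fourth-order dip is therefore present on all transversal and grazing curves, for both signs of $d$.}

These results differ from those of the usual mapping, in which $t$ and $h$ are smooth coordinates of the $(T,\mu_B)$ plane. There $R\gtrsim|d|$, so the correlations are at most of order $|d|^{2-\alpha-n\Delta}$. Since
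\begin{align}
1-(n-1)\delta=(2-\alpha-n\Delta)/\beta\,,
\end{align}
the constraints multiply the exponent by $1/\beta$ on a transversal curve. For $n=4$ it changes from $-4.36$ to $-13.37$, and for the normalized ratios from $-3.13$ to $-9.58$. The relation between the correlations and the correlation length is unchanged. What happens is that $\mu_S$ and $\mu_Q$ adjust so as to pull the state towards the critical surface.

The side of passage also matters in the usual mapping. A generic curve on the first-order side misses, near the CEP, the sector $t>0$, $|h|\lesssim t^\Delta$, where the kurtosis is negative \cite{Steph11}. With the constraints, this sector is traversed on both sides.

\begin{table}[t]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
ratio & factor & value & ratio & factor & value\\
\hline
$\chi^{BS}_{31}/\chi^S_2$ & $1/x$ & $-7.1$ & $\chi^{QS}_{31}/\chi^S_2$ & $y^3/x$ & $-0.57$\\
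$\chi^{BS}_{22}/\chi^S_2$ & $1$ & $1$ & $\chi^{QS}_{22}/\chi^S_2$ & $y^2$ & $0.18$\\
$\chi^{BS}_{13}/\chi^S_2$ & $x$ & $-0.14$ & $\chi^{QS}_{13}/\chi^S_2$ & $xy$ & $-0.06$\\
\hline
$\chi^{BQ}_{31}/\chi^B_2$ & $y$ & $0.43$ & $\chi^{BQS}_{211}/\chi^S_2$ & $y/x$ & $-3.1$\\
$\chi^{BQ}_{22}/\chi^B_2$ & $y^2$ & $0.18$ & $\chi^{BQS}_{121}/\chi^S_2$ & $y^2/x$ & $-1.3$\\
$\chi^{BQ}_{13}/\chi^B_2$ & $y^3$ & $0.08$ & $\chi^{BQS}_{112}/\chi^S_2$ & $y$ & $0.43$\\
\hline
\end{tabular}
\caption{Fourth-order ratios close to the CEP in units of $\chi^B_4/\chi^B_2$. The values illustrate the case $x=-0.14$, $y=(1+x)/2$.}
\label{tab:rank}
\end{table}

We next ask which correlation is the most non-monotonic. Assume $g_B,g_S\ne0$, and let $x=g_S/g_B$ and $y=g_Q/g_B$. By Eq.~(\ref{eq:main}), all ratios of a given order have the same limiting shape. At leading order,
\begin{align}
\frac{\chi^{BQS}_{ijk}}{\chi^S_2}=x^{k-2}y^j\,\frac{\chi^B_n}{\chi^B_2}\,,\qquad
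\frac{\chi^{BQ}_{ij}}{\chi^B_2}=y^j\,\frac{\chi^B_n}{\chi^B_2}\,.
\label{eq:rank}
\end{align}
We normalize by $\chi^S_2$ when a strangeness derivative is present, and by $\chi^B_2$ otherwise. If $|x|,|y|<1$, the largest ratio at every order is then $\chi^{BS}_{n-1,1}/\chi^S_2$, which exceeds $\chi^B_n/\chi^B_2$ in magnitude by the factor $1/|x|$.

The fourth-order factors are collected in Table~\ref{tab:rank}. Among the nine ratios of two charges, $\chi^{BS}_{31}/\chi^S_2$ is the largest in magnitude and $\chi^{BS}_{22}/\chi^S_2$ the second largest if and only if
\begin{align}
|y|^3<|x|<1\,.
\label{eq:window}
\end{align}
Indeed, these two inequalities are read off from the entries $y^3/x$ and $1/x$. They imply $|y|<1$, and with it that the remaining seven factors are below one in magnitude.

Isospin symmetry relates $y$ to $x$. In terms of quark chemical potentials, $\partial_Q-(\partial_B+\partial_S)/2=(\partial_u-\partial_d)/2$. For an isoscalar critical mode the right-hand side annihilates $h$ at $\mu_Q=0$. Hence $y=(1+x)/2$ in setup II, and up to $O(\mu_Q)$ in setup I. For negative $x$, Eq.~(\ref{eq:window}) becomes $-1<x<-0.093$.

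The number $x$ is the ratio of the slopes of the transition temperature in $\mu_S$ and in $\mu_B$, and it can only be estimated at present. The constituent quark estimate of Ref.~\cite{Borsanyi} corresponds to $x^2\simeq0.01$--$0.03$. One may also extrapolate the lattice curvature coefficients $\kappa^B_2=0.015(1)$, $\kappa^S_2=0.0124(5)$ and $\kappa^{BS}_{11}=-0.0050(7)$ \cite{Ding}. With $s_1=\mu_S/\mu_B\simeq0.25$ \cite{Borsanyi}, this gives
\begin{align}
x\approx\frac{\kappa^{BS}_{11}+s_1\kappa^S_2}{\kappa^B_2+s_1\kappa^{BS}_{11}}\approx-0.14\,.
\end{align}
Both estimates fall inside the range (\ref{eq:window}), although the margin at its lower end is comparable to their uncertainty. In that range the two ratios singled out in Ref.~\cite{WF} are the leading ones, and for $x<0$ both $-\chi^{BS}_{31}/\chi^S_2$ and $\chi^{BS}_{22}/\chi^S_2$ have the sign of the kurtosis. Table~\ref{tab:rank} also shows that the three-charge correlation $\chi^{BQS}_{211}/\chi^S_2$, which was not computed there, exceeds $\chi^{BS}_{22}/\chi^S_2$ whenever $|y|>|x|$.

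Finally, since $x$ is small, we should ask how close to the CEP the asymptotic laws set in. This can be answered exactly in a simplified version of setup II. Let $\nu=\mu_S-\mu_{S,c}$ and $p_{\rm cor}=0$, and take
\begin{align}
h=h_0(w)+g_S\nu\,,\qquad \partial_\nu p_0=K\nu+L(w)\,,
\end{align}
with $K>0$ and with $t$, $h_0$ and $L$ linear functions of $w-w_c$ alone. Neutrality gives $K\nu+L+g_SM=0$. Eliminating $\nu$, we obtain
\begin{align}
h+\lambda M(t,h)=\tilde h\,,\qquad \lambda=g_S^2/K\,,
\label{eq:demag}
\end{align}
where $\tilde h=h_0-g_SL/K$. The constraint acts like a demagnetizing field, and the usual mapping is the limit $\lambda\to0$. Differentiation yields
\begin{align}
\Big(\frac{\partial\tilde h}{\partial h}\Big)_t=1+\lambda G_2=\frac{T^2\chi^S_2}{K}\,.
\end{align}
So the critical structures are stretched across the transition by the ratio of the full strangeness susceptibility to its regular part. The effect becomes of order one at $R\sim\lambda^{1/\gamma}$.

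Now take the straight freeze-out curve $\tilde h=d-at$, with $a,d>0$. Between $t=d/a$, where $M=0$, and $t=0$, where $M>0$, the variable $z$ takes all positive values. The $N_n$ sign changes of the leading term $G_n$ are thus present for all $d$ and $\lambda$. The two-phase region is $t<0$, $|\tilde h|<\lambda|t|^\beta$. Maximizing $\lambda|t|^\beta-a|t|$, we see that the curve enters it precisely when
\begin{align}
d<d_*=(1-\beta)\,\lambda\,\Big(\frac{\beta\lambda}{a}\Big)^{\beta/(1-\beta)}\propto|g_S|^{2.97}\,.
\label{eq:dstar}
\end{align}
Equation~(\ref{eq:main}) applies as $d/d_*\to0$, with $m_d=d/\lambda$. At $d\sim d_*$ the scale $R\sim(d/\lambda)^{1/\beta}$ matches the usual one, $R\sim d/a$.

For $x^2\simeq0.01$--$0.03$, the condition $\lambda G_2\gtrsim1$ requires the singular part of $\chi^B_2$ to be about 30 to 100 times the regular part of $\chi^S_2$. The asymptotic region is therefore expected to be narrow. Where the singular terms dominate at order $n$ but not yet in $\chi^S_2$, the first relation of Eq.~(\ref{eq:rank}) acquires the factor $x^2\chi^B_2/\chi^S_2$ on its right-hand side. The ranking among the ratios normalized by $\chi^S_2$ is not affected by this common factor.

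\section{Summary and discussions}
\label{sec:sum}

We have derived the correlations of baryon number, electric charge and strangeness of all orders near the CEP, under strangeness neutrality and either a fixed charge fraction or $\mu_Q=0$. The derivation rests on Ising scaling and on the genericity conditions of Sec.~\ref{sec:thermo}, and it allows for arbitrary smooth backgrounds and scaling fields.

Close to the CEP, a generic freeze-out curve scans the Ising temperature at fixed magnetization. Every correlation of order $n\ge4$ that couples to the critical mode is then non-monotonic in the collision energy. It has at least $\lfloor n/2\rfloor-1$ extrema, of height $|d|^{1-(n-1)\delta}$. A divergent fourth-order dip appears on both sides of the CEP, and also on grazing curves that avoid the two-phase region. For $|x|,|y|<1$ the most sensitive ratio at each order is $\chi^{BS}_{n-1,1}/\chi^S_2$. The fourth-order ranking found numerically in Ref.~\cite{WF} holds at the CEP under the condition (\ref{eq:window}), and $\chi^{BS}_{22}/\chi^S_2$ approaches the baryon kurtosis without any free parameter.

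These are equilibrium statements in infinite volume, and they presuppose that a CEP exists. They do not determine the correlations far from it, and in particular we have not derived the shallow minimum near $14.5$ GeV seen in Ref.~\cite{WF}. The new exponents apply only within a distance of order $d_*$, and in setup I the corrections decay as slowly as $R^\alpha$. In a collision, finite size and critical slowing down limit the correlation length \cite{Berdnikov}, and may well prevent this regime from being reached. The exponents are most directly relevant to equations of state and functional calculations that resolve the CEP at strangeness neutrality. For experiment, the amplitude relations between the higher-order correlations should be the more accessible result, and a determination of $x$ at large $\mu_B$ would make them quantitative.

\begin{thebibliography}{99}

\bibitem{Aoki} Y.~Aoki, G.~Endr\H{o}di, Z.~Fodor, S.~D.~Katz, and K.~K.~Szab\'o, Nature \textbf{443}, 675 (2006).

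\bibitem{Fu26} W.-j.~Fu, C.~Huang, J.~M.~Pawlowski, F.~Rennecke, R.~Wen, and S.~Yin, arXiv:2603.13455.

\bibitem{Gyure} T.~Gyure, H.~Shah, L.~Formaggio, F.~Di~Clemente, M.~Hippert, C.~Ratti, and V.~Vovchenko, arXiv:2610.20806.

\bibitem{STAR} J.~Adam \emph{et al.} (STAR Collaboration), Phys. Rev. C \textbf{100}, 014902 (2019).

\bibitem{WF} R.~Wen and W.-j.~Fu, \emph{Correlations of conserved charges and QCD phase structure}, arXiv:1909.12564.

\bibitem{Singh} D.~Singh and A.~Kumar, arXiv:2606.09310.

\bibitem{PNJL} \emph{Higher-order cross-correlations of conserved charges in the SU(3) Polyakov loop extended Nambu--Jona-Lasinio model along the QCD freeze-out curve}, arXiv:2612.31941.

\bibitem{Monnai} A.~Monnai, G.~Pihan, B.~Schenke, and C.~Shen, arXiv:2612.38236.

\bibitem{Steph09} M.~A.~Stephanov, Phys. Rev. Lett. \textbf{102}, 032301 (2009).

\bibitem{Steph11} M.~A.~Stephanov, Phys. Rev. Lett. \textbf{107}, 052301 (2011).

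\bibitem{Parotto} P.~Parotto \emph{et al.}, Phys. Rev. C \textbf{101}, 034901 (2020).

\bibitem{Karthein} J.~M.~Karthein \emph{et al.}, Eur. Phys. J. Plus \textbf{136}, 621 (2021).

\bibitem{Mroczek} D.~Mroczek \emph{et al.}, Phys. Rev. C \textbf{103}, 034901 (2021), arXiv:2008.04022.

\bibitem{Fisher} M.~E.~Fisher, Phys. Rev. \textbf{176}, 257 (1968).

\bibitem{GW} R.~B.~Griffiths and J.~C.~Wheeler, Phys. Rev. A \textbf{2}, 1047 (1970).

\bibitem{Anisimov} M.~A.~Anisimov, E.~E.~Gorodetskii, V.~D.~Kulikov, and J.~V.~Sengers, Phys. Rev. E \textbf{51}, 1199 (1995).

\bibitem{Greiner} C.~Greiner, P.~Koch, and H.~St\"ocker, Phys. Rev. Lett. \textbf{58}, 1825 (1987).

\bibitem{Hempel} M.~Hempel, V.~Dexheimer, S.~Schramm, and I.~Iosilevskiy, Phys. Rev. C \textbf{88}, 014906 (2013).

\bibitem{Pob} R.~V.~Poberezhnyuk, V.~Vovchenko, M.~I.~Gorenstein, and H.~Stoecker, arXiv:1810.07640.

\bibitem{Rehr} J.~J.~Rehr and N.~D.~Mermin, Phys. Rev. A \textbf{8}, 472 (1973).

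\bibitem{Wegner} F.~J.~Wegner, Phys. Rev. B \textbf{5}, 4529 (1972).

\bibitem{PV} A.~Pelissetto and E.~Vicari, Phys. Rep. \textbf{368}, 549 (2002).

\bibitem{Kos} F.~Kos, D.~Poland, D.~Simmons-Duffin, and A.~Vichi, JHEP \textbf{08}, 036 (2016).

\bibitem{Athanasiou} C.~Athanasiou, K.~Rajagopal, and M.~Stephanov, Phys. Rev. D \textbf{82}, 074008 (2010).

\bibitem{Borsanyi} S.~Bors\'anyi, Z.~Fodor, J.~N.~Guenther, P.~Kumar, P.~Parotto, A.~P\'asztor, and C.~H.~Wong, arXiv:2510.26455.

\bibitem{Ding} H.-T.~Ding \emph{et al.}, arXiv:2403.09390.

\bibitem{Berdnikov} B.~Berdnikov and K.~Rajagopal, Phys. Rev. D \textbf{61}, 105017 (2000).

\end{thebibliography}

\end{document}
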